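# The primes occurring in difference subgroups of semiabelian varieties over finite fields

Claude

*Autonomous unpublished manuscript*

## Introduction

The model theory of difference fields ([CH], [CHP]) supplies subgroups of semiabelian varieties that meet every subvariety in a finite union of cosets. The basic examples, which we call modular groups, are the kernels of $P(\sigma)$, where $\sigma$ is a field automorphism and $P$ is an integer polynomial with no Weil number as a root. For $G$ over a finite field of characteristic $p$ and a set $S$ of primes, Scanlon and Voloch [SV] asked when the group $G_S$ of $S$-primary torsion points lies in a modular group. They answered this for a single prime $\ell$, when $G$ is $\mathbf G_m$ or a simple abelian variety, subject in one case to the $\ell$-adic four exponentials conjecture. On the strength of Artin's conjecture they predicted that, for $\mathbf G_m$, the set $S$ can have positive density.

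We treat all semiabelian varieties and all sets $S$, and the prediction turns out to be false. A modular group has points of order $\ell$ for only $O(x/(\log x\log\log x))$ primes $\ell\le x$. With the extended Riemann hypothesis the bound becomes $O(x/\log^2x)$ (Theorem 4).

We also find which sets $S$ occur. If $S$ contains a prime other than $p$, then $G_S$ lies in a modular group exactly when the abelian part of $G$ is supersingular and $(\mathbf G_m)_S$ lies in a modular group (Theorem 6). In that case, for large $x$, all but $\varepsilon x/\log^2x$ of the primes of $S$ up to $x$ have the form $mr+1$, with $r$ prime and $m$ bounded in terms of $\varepsilon$ and $P$ (Theorem 1). Conversely, $S$ can contain all but $O(x/\log^3x)$ of the primes of this form that are not Wieferich to base $p$ (Theorem 2). In characteristic two we construct an infinite $S$ (Theorem 3). For finite $S$ we describe all subgroups of $G_S$ that lie in a modular group (Theorem 5).

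Two points remain open. In odd characteristic our infinite set $S$ requires non-Wieferich primes of positive upper density. We also do not prove that the order $x/\log^2x$ is attained. For $\mathbf G_m$ we show that this is equivalent to a weak form of the Hardy–Littlewood conjecture on prime pairs.

We use three results announced in 2026, whose proofs we have not checked.

- (ERH) The Riemann hypothesis holds for all Dedekind zeta functions. This is due to OpenAI; see [Fe, §8], and [Li] for alternative proofs.
- (L) Linearly independent (over $\mathbf Q$) $\ell$-adic logarithms of algebraic numbers are algebraically independent. We take this from [Fe], where it is quoted as Theorem 1.1 of reference [58].
- The primes that are not Wieferich to base 2 have lower density greater than $1/3$. This is due to Ogarko [Og], building on Bachmann [Ba].

Each use is marked, so these may be read as hypotheses. The disproof of the prediction uses none of them. That (L) removes the four exponentials hypothesis from [SV] is immediate, and we claim no credit for it. The proof of Theorem 5 follows [SV].

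Our subject is the congruence $\alpha^a\equiv\beta$ modulo varying primes, for one fixed profinite integer $a$. Kummer obstructions to such congruences, with the exponent allowed to depend on the prime, appear in [Sch] and [CS]. In that setting, for positive rationals and under ERH, the soluble primes have positive density [MS]. The division into ranges in the proof of Theorem 1 is modelled on Hooley's [Ho].

## 1. General set up

Let $k$ be a field with $q$ elements and characteristic $p$, and let $f\in\mathrm{Gal}(\bar k/k)$ be the Frobenius. Let $G\ne0$ be a semiabelian variety over $k$, an extension of an abelian variety $A$ by a torus $H$. The letters $\ell,n,r$ denote primes. Each $\sigma\in\mathrm{Gal}(\bar k/k)$ is $f^a$ for some $a=(a_n)\in\hat{\mathbf Z}=\prod_n\mathbf Z_n$. The power $u^a$ makes sense for $u$ in any profinite group.

As in [SV], a *Weil number* is an algebraic number whose conjugates all have absolute value $p^s$, for one rational $s$. A nonzero $P\in\mathbf Z[T]$ is *modular* if it has no such root. A *modular group* is a group $\ker P(\sigma)\subset G(\bar k)$ with $P$ modular. It is Galois stable, since the Galois group is commutative. Its *support* is the set of $\ell$ for which it has a point of order $\ell$.

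For $\ell\neq p$ the characteristic polynomial of $f$ on $T_\ell G$ lies in $\mathbf Z[T]$ and does not depend on $\ell$. Its roots are Weil numbers of absolute value $q^{1/2}$ or $q$. The eigenvalues on $T_pG$ are those roots that are $p$-adic units.

For a set $S$ of primes, $S(x)$ counts its elements up to $x$, and densities are relative to the set of all primes. A prime $\ell\ne p$ is *non-Wieferich* if $p^{\ell-1}\not\equiv1\pmod{\ell^2}$. We put
$$\Pi_M=\{\ell:\ \ell=mr+1\text{ with } r \text{ prime and } m\le M\}.$$

We need effective forms of Chebotarev's theorem. Let $L/F$ be a Galois extension of number fields, $C$ a conjugacy class in its group, and $D_L$ the root discriminant of $L$. Let $\pi_C(x)$ count the unramified primes of $F$ with norm at most $x$ and Frobenius in $C$. Under ERH [Se, Théorème 4],
$$\pi_C(x)=\frac{|C|}{[L:F]}\mathrm{Li}(x)+O\big(|C|\,[F:\mathbf Q]\sqrt x\log(xD_L)\big).\tag1$$
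If $F=\mathbf Q$ and both $[L:\mathbf Q]$ and $D_L$ are at most $(\log x)^{1/5}$, then [LO, Theorems 1.3 and 1.4] give, unconditionally,
$$\pi_C(x)=\frac{|C|}{[L:\mathbf Q]}\mathrm{Li}(x)+O\big(x\exp(-(\log x)^{1/3})\big).\tag2$$

Our fields will lie in extensions $L_j=K(\mu_j,\Delta^{1/j})$, where $K/\mathbf Q$ is finite Galois and $\Delta\subset K^\times$ is a Galois stable group with $t$ generators. The field $L_j$ is Galois over $\mathbf Q$ of degree $O(j^{t+1})$, and is unramified outside $j$ and a fixed finite set. The root discriminant of a Galois field is at most its degree times the product of the ramified primes [Se, §1]. So $L_j$ and its subfields have root discriminant $O(j^{t+2})$.

We use the Brun–Titchmarsh inequality and two standard sieve bounds [HR]. Uniformly in $h$, there are $O(hu/(\varphi(h)\log^2u))$ primes $r\le u$ with $hr+1$ prime. Three fixed, pairwise non-proportional linear polynomials are simultaneously prime at $O(u/\log^3u)$ positive integers up to $u$. We also use Selberg's sieve in the following form.

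**Lemma 1.** *Let $\mathcal A$ be a finite set, $\mathcal N$ a set of primes not exceeding $z$, and $\mathcal A_n\subset\mathcal A$ for $n\in\mathcal N$. For a product $j$ of distinct primes of $\mathcal N$ put $\mathcal A_j=\bigcap_{n\mid j}\mathcal A_n$, with $\mathcal A_1=\mathcal A$. Suppose that*
$$|\mathcal A_j|=X\prod_{n\mid j}\omega(n)+O(R)\qquad(j\le z^2),$$
*where $0<\omega(n)<1$ and, for some $\kappa\ge1$, $\sum_{n\le w}\omega(n)\log n\le\kappa\log w$ for all $w\geq1$. Then the number of elements lying in no $\mathcal A_n$ is at most*
$$2X\prod_{n\le z^{1/(2\kappa)}}(1-\omega(n))+O(z^2R).$$

*Proof:* Selberg's inequality [HR, Chapter 3] gives the bound $X/J+O(z^2R)$, where $J=\sum_{j\le z}\prod_{n\mid j}\omega(n)/(1-\omega(n))$. Form a random $j$ by including each $n\in\mathcal N$ up to $z^{1/(2\kappa)}$ independently with probability $\omega(n)$. The mean of $\log j$ is at most $\frac12\log z$, so $j\le z$ with probability at least $\frac12$. Hence $J\prod_{n\le z^{1/(2\kappa)}}(1-\omega(n))\ge\frac12$. ◇

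## 2. The multiplicative group

Here we take $k=\mathbf F_p$, so that $f^a$ acts on $\mu_{\ell^\infty}$ as $p^a\in\mathbf Z_\ell^\times$. The argument for positive density in [SV] solves $p^a=b$ for each $\ell$ separately. But the solution for $\ell$ constrains $a_n$ for the primes $n$ dividing $\ell-1$, and each $n$ is shared by many $\ell$. This is what makes supports thin.

**Theorem 1** (ERH). *Let $\Sigma$ be the support of a modular group $\ker P(\sigma)\subset\mathbf G_m(\bar{\mathbf F}_p)$. For $M\ge1$ and $x\ge16$,*
$$(\Sigma\setminus\Pi_M)(x)\ll\frac{x}{\log^2x}\left(\frac1M+\frac{(\log\log x)^2}{\log x}\right),$$
*with a constant depending only on $p$ and $P$.*

*Proof:* Write $\sigma=f^a$, take $x$ large, and ignore the primes $\ell\le\sqrt x$. If $\ell\in\Sigma$, then $P(p^a)\equiv0\pmod\ell$. So for some root $\beta\ne0$ of $P$ we have $p^a\equiv\beta\pmod\lambda$, where $\lambda\mid\ell$ is a prime of degree one of $F=\mathbf Q(\beta)$. We may fix $\beta$. It is multiplicatively independent of $p$, since it is not a Weil number.

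For $m\ge1$ choose an integer $c\equiv a\pmod m$ and put $F_m=F(\mu_m,(\beta p^{-c})^{1/m})$. By Kummer theory, $F(\mu_m,\beta^{1/m},p^{1/m})$ has degree $\gg m^2\varphi(m)$ over $F$ (see [PS]). This field is $F_m(p^{1/m})$, so
$$[F_m:F]\gg m\varphi(m)\tag3$$
uniformly in $c$. Modulo $\lambda$, the element $\beta p^{-c}\equiv p^{a-c}$ is an $m$-th power. Therefore *$\lambda$ splits completely in $F_m$ whenever $m\mid\ell-1$.*

Put $y=\log^2x$ and $Y=\sqrt x/\log^4x$. We shall use $\sum_{m>u}\varphi(m)^{-2}\ll1/u$. By (1) and (3), the number of our primes for which $\ell-1$ has a divisor in $(y,Y]$ is
$$\ll\sum_{y<m\le Y}\left(\frac{x}{m\varphi(m)\log x}+\sqrt x\log x\right)\ll\frac x{\log^3x}.$$

For the remaining $\ell$, let $m$ be the product, with multiplicity, of the prime factors of $\ell-1$ up to $Y$. Each of these is at most $y$. Since $y^2\le Y$, their partial products cannot jump over $(y,Y]$, and so $m\le y$. As $Y^3>x$, the quotient $(\ell-1)/m$ is a prime or a product of two primes, all exceeding $Y$.

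Suppose that $\ell=mr_1r_2+1$ with $Y<r_1\le r_2$. The bound for prime pairs, with $h=mr_1$, shows that the number of such $\ell$ is
$$\ll\frac{x}{\log^2x}\sum_{m\le y}\frac1{\varphi(m)}\sum_{Y<r_1\le\sqrt x}\frac1{r_1}\ll\frac{x(\log\log x)^2}{\log^3x}.$$

Suppose finally that $\ell=mr+1$ with $r>Y$ and $M<m\le y$. Fix $m$, and apply Lemma 1 with $z=x^{1/8}$ to the set $\mathcal A$ of primes of $F$ of norm at most $x$ that split completely in $F_m$. Let $\mathcal N$ consist of the $n\le z$ that do not divide $m$ and exceed a constant depending on $p$ and $\beta$, chosen so that they are odd and unramified in $F_m/\mathbf Q$. Let $\mathcal A_n$ consist of the primes that split completely in $F_m(\mu_n)$. Our $\lambda$ lies in no $\mathcal A_n$, since $n\nmid mr$.

We have $[F_m(\mu_j):F_m]=\varphi(j)$ for the relevant $j$. So (1) gives the hypothesis of the lemma with
$$X=\frac{\mathrm{Li}(x)}{[F_m:F]},\qquad \omega(n)=\frac1{n-1},\qquad R=\sqrt x\log x.$$
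The product in the lemma is $O(m/(\varphi(m)\log x))$. By (3), this $m$ contributes $O(x/(\varphi(m)^2\log^2x))$ primes. Summing over $m>M$ finishes the proof. ◇

The sets $\Pi_M$ do occur, up to a negligible error.

**Theorem 2.** *Let $M\ge1$ and $b=(p+1)^{M!}$. There are $\sigma$ and a set $E$ with $E(x)=O(x/\log^3x)$ such that the modular group $\ker(\sigma-b)$ contains $\mu_\ell$ for every $\ell\in\Pi_M\setminus E$, and contains $\mu_{\ell^\infty}$ for every non-Wieferich $\ell\in\Pi_M\setminus E$.*

*Proof:* Let $E$ consist of the primes $\ell=mr+1$, $m\le M$, for which one of the following holds:

- $r\le M$, or $\ell$ divides $p(p+1)(p^{M!}-1)$;
- $m'r+1$ is prime for some $m'\le M$ with $m'\ne m$;
- $m'\ell+1$ is prime for some $m'\le M$.

The first case gives finitely many primes. The other two give $O(x/\log^3x)$, by the bound for triples. As $\ell$ runs over $\Pi_M\setminus E$, the pairs $\{r,\ell\}$ are disjoint and contain no prime up to $M$.

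Put $a_n=0$ for $n\le M$. For $\ell\in\Pi_M\setminus E$ write $\mathbf Z_\ell^\times=\mu_m\times\mu_r\times(1+\ell\mathbf Z_\ell)$. Both $p^a$ and $b$ have trivial component in $\mu_m$. The component of $p$ generates $\mu_r$, since $\ell\nmid p^m-1$. So we can choose $a_r$ to make the second components of $p^a$ and $b$ agree. If $\ell$ is non-Wieferich, the third component of $p$ is a topological generator, and we can choose $a_\ell$ to make the third components agree. These choices involve disjoint coordinates of $a$. Choose the other coordinates arbitrarily and take $\sigma=f^a$. ◇

**Corollary** (ERH). *Every modular subgroup of $\mathbf G_m$ has support of size $o(x/\log^2x)$ if and only if, for every $m$, there are only $o(x/\log^2x)$ primes $r\le x$ with $mr+1$ prime.*

The Hardy–Littlewood conjecture says that the second condition fails already for $m=2$.

Since $\Pi_M$ is not known to be infinite, another argument is needed to produce an infinite $S$. Fix an integer $b>1$. For $\ell\nmid pb$ put
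$$I_\ell=\{a\in\hat{\mathbf Z}:\ p^a=b\text{ in }\mathbf Z_\ell^\times\}.$$
Suppose that $I_\ell$ is nonempty. Splitting $\mathbf Z_\ell^\times$ into primary components gives $I_\ell=\prod_nI_{\ell,n}$, where $I_{\ell,n}$ is a coset of a closed subgroup of $\mathbf Z_n$. It is all of $\mathbf Z_n$ unless $n\mid\ell(\ell-1)$. Two such cosets in $\mathbf Z_n$ that meet are nested. By compactness, any family of sets $I_\ell$ that meet pairwise has a common point.

**Lemma 2.** *Let $\mathcal P$ be a set of primes of positive upper density, with $I_\ell\neq\emptyset$ for all $\ell\in\mathcal P$. There is $\ell_0\in\mathcal P$ such that $I_\ell$ meets $I_{\ell_0}$ for a set of $\ell\in\mathcal P$ of positive upper density.*

*Proof:* Let $\delta$ be the upper density of $\mathcal P$ and let $y\ge pb$. For $\ell>y$, let $m(\ell)$ be the largest divisor of $\ell-1$ with no prime factor above $y$. Let $s(\ell)$ be the sum of $1/(n-1)$ over the $n>y$ dividing $\ell(\ell-1)$. Brun–Titchmarsh for $n\le\sqrt x$, and the trivial bound for larger $n$, give
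$$\sum_{y<\ell\le x}s(\ell)\ll\pi(x)/y+\sqrt x.$$
Fix $y$ so large that the primes with $s(\ell)\ge\delta/4$ have upper density below $\delta/4$. Then fix $M'$ so large that the primes with $m(\ell)>M'$ have upper density below $\delta/4$. Removing both sets, and the primes up to $y$, leaves a set $\mathcal P'\subset\mathcal P$ of upper density at least $\delta/2$.

For $0\le c<m\le M'$, let $\mathcal C(m,c)$ be the set of all $\ell>y$ such that $m(\ell)=m$ and $c$ is the least nonnegative integer making $bp^{-c}$ an $m$-th power modulo $\ell$. These finitely many sets are disjoint and cover $\mathcal P'$. Membership in $\mathcal C(m,c)$ depends only on the Frobenius class in
$$L=\mathbf Q(\mu_{mQ},p^{1/m},b^{1/m}),\qquad Q=\prod_{n\le y}n.$$
So each of these sets has a density. One of them, $\mathcal C=\mathcal C(m,c)$, has density $\eta>0$ and meets $\mathcal P'$ in a set of upper density at least $\delta\eta/2$. Take any $\ell_0\in\mathcal P'\cap\mathcal C$.

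A prime $n>y$ is unramified in $L$, so $L$ and $\mathbf Q(\mu_n)$ are linearly disjoint. Thus the primes of $\mathcal C$ that are $1$ modulo $n$ have density $\eta/(n-1)$. Remove these from $\mathcal P'\cap\mathcal C$ for each $n>y$ dividing $\ell_0(\ell_0-1)$, and remove the primes up to $\ell_0$. We lose density at most $\eta s(\ell_0)<\delta\eta/4$, so what remains has positive upper density.

Let $\ell$ be a remaining prime. If $n>y$, then $n$ does not divide both $\ell(\ell-1)$ and $\ell_0(\ell_0-1)$, so one of $I_{\ell,n}$ and $I_{\ell_0,n}$ is $\mathbf Z_n$. If $n\le y$, then $bp^{-c}$ has trivial $n$-primary component in both $\mathbf Z_\ell^\times$ and $\mathbf Z_{\ell_0}^\times$, so both cosets contain $c$. Hence $I_\ell$ meets $I_{\ell_0}$. ◇

**Theorem 3** (ERH). *Suppose that the non-Wieferich primes have positive upper density, as they do for $p=2$ by* [Og]. *Then $(\mathbf G_m)_S$ lies in a modular group for some infinite set $S$.*

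*Proof:* Under ERH, the upper density of the primes $\ell$ for which $\langle p\rangle$ has index greater than $M$ in $\mathbf F_\ell^\times$ tends to $0$ as $M\to\infty$ [KP, Theorem 23]. So for some $M$, the non-Wieferich primes $\ell>p+1$ with index at most $M$ form a set $\mathcal P_1$ of positive upper density. For these primes the closure of $\langle p\rangle$ has index at most $M$ in $\mathbf Z_\ell^\times$. It therefore contains $b=(p+1)^{M!}$, and $I_\ell\ne\emptyset$.

Given $\mathcal P_i$, choose $\ell_i\in\mathcal P_i$ by Lemma 2, and let $\mathcal P_{i+1}$ be the set of $\ell\in\mathcal P_i$ with $\ell>\ell_i$ and $I_\ell\cap I_{\ell_i}\neq\emptyset$. The sets $I_{\ell_i}$ meet pairwise, so they have a common point $a$. Then $\ker(f^a-b)$ contains $\mu_{\ell_i^\infty}$ for every $i$. ◇

## 3. Semiabelian varieties

For general $G$, the eigenvalues of Frobenius modulo $\ell$ need not lie in $\mathbf F_\ell$. Obstructions then come from the factors of $\ell^d-1$ for various $d$, and we must choose the right cyclotomic factor for each Frobenius class.

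**Theorem 4.** *The support $\Sigma$ of a modular group $\ker P(\sigma)\subset G(\bar k)$ satisfies*
$$\Sigma(x)\ll\frac{x}{\log x\,\log\log x},$$
*and under* ERH *it satisfies $\Sigma(x)\ll x/\log^2x$. The constants depend only on $G$ and $P$.*

*Proof:* Write $\sigma=f^a$ and $\Gamma=\ker P(\sigma)$. Let $K$ be the splitting field of the product of $P$ and the characteristic polynomial of Frobenius. Let $\ell\in\Sigma$ be large, and let $\lambda$ be a prime of $K$ above it. The space $\Gamma[\ell]\otimes\bar{\mathbf F}_\ell$ contains an eigenvector of $f$, and $P(\sigma)$ kills it. Hence
$$\alpha^a\equiv\beta\pmod\lambda\tag4$$
for some Frobenius eigenvalue $\alpha$ and some root $\beta\neq0$ of $P$. It suffices to count the $\lambda$ satisfying (4) for fixed $\alpha,\beta$ and with a fixed Frobenius element $g\in\mathrm{Gal}(K/\mathbf Q)$. Let $d$ be the order of $g$.

Let $\Delta$ be the group generated by the conjugates of $\alpha$ and $\beta$, and $\Delta_0$ the subgroup generated by those of $\alpha$. After raising $\alpha$ and $\beta$ to a common power, we may assume that $\Delta$ is free, of rank $t$ say. All elements of $\Delta_0$ are Weil numbers, so $\beta$ has nonzero image in $(\Delta/\Delta_0)\otimes\mathbf Q$. As a $\mathbf Q[g]$-module, this space is a sum of fields $\mathbf Q(\zeta_e)$ with $e\mid d$. Projecting to a suitable summand and clearing denominators, we obtain a homomorphism $\psi:\Delta\to\mathbf Z[\zeta_e]$ with
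$$\psi(g\delta)=\zeta_e\psi(\delta),\qquad\psi(\alpha)=0,\qquad\psi(\beta)\ne0.$$

Choose $n_0>2d$ so that every $n>n_0$ has the following properties. It is unramified in $K$, and the elements of $\Delta$ are units at the primes above it. It divides neither the norm of $\psi(\beta)$ nor the index of $\Delta$ in its division group in $K^\times$. This index is finite by the $S$-unit theorem.

Let $j$ be a product of distinct primes $n>n_0$, and put $L_j=K(\mu_j,\Delta^{1/j})$. Then $[K(\mu_j):K]=\varphi(j)$. For $n\mid j$, an element $\delta\in\Delta\setminus\Delta^n$ is not an $n$-th power in $K$. Nor is it one in the abelian extension $K(\mu_j)$, for otherwise $K(\delta^{1/n})$ would be Galois of degree $n$ and would contain $K(\mu_n)$, which has degree $n-1$. Kummer theory now gives $[L_j:K]=\varphi(j)j^t$ and
$$\mathrm{Gal}(L_n/K(\mu_n))=\mathrm{Hom}(\Delta,\mu_n).$$
In particular the $L_n$ are linearly disjoint over $K$. So the set $X_j$ of extensions of $g$ to $L_j$ is $\prod_{n\mid j}X_n$.

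Let $n>n_0$ with $n\equiv1\pmod e$. Choose an integer $c\equiv a\pmod n$ and put $\gamma=\beta\alpha^{-c}$. Let $\Omega_n$ be the set of $\tau\in X_n$ such that $\tau$ acts on $\mu_n$ through an element $u\in\mathbf F_n^\times$ of order $e$, and $\tau^d$ moves the $n$-th roots of $\gamma$. For such $u$, the element $\tau^d$ fixes $K(\mu_n)$. The set $\Omega_n$ is stable under conjugation by $\mathrm{Gal}(L_n/K)$.

If $\lambda\nmid n$ has Frobenius in $\Omega_n$, then its residue field, which has $\ell^d$ elements, contains $\mu_n$ but no $n$-th root of $\gamma$. This is incompatible with (4), which makes $\gamma\equiv\alpha^{a-c}$ an $n$-th power. So the primes we are counting avoid $\Omega_n$.

We claim that, whatever $a$ is,
$$|\Omega_n|/|X_n|=\varphi(e)/n.\tag5$$
Fix $u$ of order $e$, and let $\psi_u:\Delta\to\mathbf F_n$ be $\psi$ followed by $\zeta_e\mapsto u$. Then $\psi_u(\gamma)=\psi_u(\beta)\neq0$. Define $h\in\mathrm{Gal}(L_n/K(\mu_n))$ by $h(v)=\zeta_n^{\psi_u(v^n)}v$ whenever $v^n\in\Delta$. If $\tau\in X_n$ acts on $\mu_n$ through $u$, then
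$$\tau h(v)=\zeta_n^{u\psi_u(v^n)}\tau(v)=h\tau(v).$$
So $h$ commutes with $\tau$, and $(h^i\tau)^d=h^{id}\tau^d$. Since $n\nmid d$ and $h$ moves $\gamma^{1/n}$, exactly one $i$ modulo $n$ makes this element fix $\gamma^{1/n}$. Thus $\Omega_n$ contains a proportion $(n-1)/n$ of the $\tau$ belonging to $u$. Each of the $\varphi(e)$ values of $u$ accounts for a proportion $1/(n-1)$ of $X_n$, and (5) follows.

Now let $z>n_0$. Let $\mathcal A$ be the set of $\lambda$ with Frobenius $g$ lying over primes in $(z,x]$. Let $\mathcal N$ be the set of $n\in(n_0,z]$ with $n\equiv1\pmod e$, and let $\mathcal A_n$ consist of the $\lambda$ with Frobenius in $\Omega_n$. Put $\Omega_j=\prod_{n\mid j}\Omega_n$, with $\Omega_1=\{g\}$.

Above a prime $\ell\in(z,x]$ with Frobenius class $C\subset\mathrm{Gal}(L_j/\mathbf Q)$, the set $\mathcal A_j$ has $[K:\mathbf Q]\,|C\cap\Omega_j|/(d|C|)$ elements. Hence
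$$|\mathcal A_j|=\frac{[K:\mathbf Q]}d\sum_C\frac{|C\cap\Omega_j|}{|C|}\,\pi_C(x)+O(z).$$
By (5), the main term from Chebotarev's theorem is $d^{-1}\mathrm{Li}(x)\prod_{n\mid j}\varphi(e)/n$. We apply Lemma 1 with $\omega(n)=\varphi(e)/n$. Mertens' estimates for the progression $1\bmod e$ show that $\kappa$ is bounded and that the product in the lemma is $O(1/\log z)$. The number of $\lambda$ satisfying (4) is therefore
$$\ll\frac{x}{\log x\,\log z}+z^2R+z,$$
where $R$ bounds the error in $|\mathcal A_j|$ for $j\le z^2$.

For $z=(\log x)^{1/(12t+24)}$, formula (2) applies to all these $L_j$, and gives $R\ll x\log x\,\exp(-(\log x)^{1/3})$. This proves the first bound. Under ERH take $z=x^{1/(8t+16)}$. Then (1) gives $R\ll z^{2t+2}\sqrt x\log x$, so $z^2R\ll x^{3/4}\log x$. This proves the second. ◇

In particular, if $G_S$ lies in a modular group, then $S$ has density zero. Under ERH, $\sum_{\ell\in S}1/\ell$ converges.

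## 4. The groups $G_S$

For a Galois stable subgroup $B\subset G(\bar k)$, put $T_\ell B=\mathrm{Hom}(\mathbf Q_\ell/\mathbf Z_\ell,B)$. Let $\mathrm{rk}_\ell B$ be the rank of the multiplicative group generated by the eigenvalues of $f$ on $T_\ell B$. For $B=A(\bar k)$ with $A$ simple, this is the multiplicative rank of [SV], provided that all factors of $\mathbf Q_\ell[f]$ are counted when this algebra is not a field. Any subgroup lies in a modular group if and only if the Galois module it generates does, so restricting to stable $B$ loses nothing.

**Theorem 5.** *Let $S$ be a finite set of primes and $B$ a Galois stable subgroup of $G_S$. Then $B$ lies in a modular group if and only if $\mathrm{rk}_\ell B\le1$ for every $\ell\in S$. Only the exclusion of rank exactly two uses* (L).

*Proof:* The eigenvalues of $f^a$ on $T_\ell B$ are the $\alpha^a$, where $\alpha$ runs over those of $f$. The $\ell$-adic logarithm satisfies $\log\alpha^a=a_\ell\log\alpha$, and its kernel on units consists of the roots of unity.

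Suppose that all the ranks are at most one. For each $\ell\in S$ with $T_\ell B\ne0$, let $\delta\in\mathbf Z_\ell^\times$ be the determinant of $f$ on $T_\ell B$. It is a Weil number of absolute value greater than one, so $\log\delta\ne0$. Choose an integer $b>1$ congruent to $1$ modulo $p$ and modulo so high a power of $\ell$ that $\log b/\log\delta\in\mathbf Z_\ell$. Take this quotient as $a_\ell$, and choose the remaining coordinates of $a$ arbitrarily.

Each eigenvalue $\alpha$ satisfies $\alpha^i=\delta^j$ with $i,j>0$, so $(\alpha^a)^i/b^j$ is a root of unity. Thus $\alpha^a$ is algebraic and is not a Weil number. Let $P$ be a product of integer minimal polynomials of these numbers, over all $\ell\in S$ and with multiplicity. By Cayley–Hamilton, $P(f^a)$ kills each $T_\ell B$, and hence the maximal divisible subgroup of $B$. That subgroup has finite index, so a nonzero integer multiple of $P(f^a)$ kills $B$.

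Conversely, suppose that $P(f^a)$ kills $B$, with $P$ modular, and that $T_\ell B\neq 0$. Every $\alpha^a$ is a root of $P$. If $a_\ell$ were rational, these roots would be Weil numbers. So $1$ and $a_\ell$ are linearly independent over $\mathbf Q$.

The $\ell$-adic six exponentials theorem [La] says that if $x_1,x_2,x_3$ and $y_1,y_2$ are two $\mathbf Q$-linearly independent families, and the $\exp(x_iy_j)$ converge, then one of these six numbers is transcendental. Apply it with $(y_1,y_2)=(1,a_\ell)$ and with the $x_i$ suitable integer multiples of logarithms of eigenvalues. It shows that $\mathrm{rk}_\ell B\le2$.

If $\alpha_1,\alpha_2$ are multiplicatively independent eigenvalues, then
$$\log\alpha_1\,\log\alpha_2^a=\log\alpha_2\,\log\alpha_1^a.$$
By (L), a basis of the $\mathbf Q$-span of these four logarithms generates a polynomial ring. In it $\log\alpha_1$ and $\log\alpha_2$ are non-proportional linear forms, so $\log\alpha_1$ divides $\log\alpha_1^a$. This makes $a_\ell$ rational, a contradiction. ◇

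For example, let $G$ be an ordinary elliptic curve and $\ell\neq p$, and grant (L). If $\ell$ does not split in the field of complex multiplication, every modular group has finite $\ell$-primary part. If $\ell$ splits, the largest possible corank of that part is one.

Call $A$ *supersingular* if all its Frobenius eigenvalues are $\sqrt q$ times roots of unity. We include the case $A=0$.

**Theorem 6.** *Let $S$ be a set of primes containing a prime other than $p$. Then $G_S$ lies in a modular group if and only if $A$ is supersingular and $(\mathbf G_m)_S$ lies in a modular subgroup of $\mathbf G_m(\bar{\mathbf F}_p)$. Here* (L) *is used only when the Frobenius eigenvalues of $G$ generate a group of rank two.*

*Proof:* Suppose that $A$ is not supersingular. Take an eigenvalue $\alpha$ of $A$ with $\alpha^2/q$ not a root of unity. Then $q/\alpha$ is also an eigenvalue. A relation $\alpha^i=(q/\alpha)^j$ forces $i=j$, by absolute values, and then $i=0$. So the rank is at least two at every $\ell\ne p$, and Theorem 5 shows that $G_S$ lies in no modular group.

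Suppose now that $A$ is supersingular. Neither $G$ nor $\mathbf G_m$ has points of order $p$, so we may assume $p\notin S$. Since Frobenius acts semisimply on the Tate modules of $A$, there are $N,s\geq1$ such that $f^N$ acts as $p^s$ on $A_S$ and as $p^{2s}$ on $H_S$.

For modular $P$ and $j\geq1$, let $P_j(T)$ be the resultant of $P(U)$ and $U^j-T$ with respect to $U$. Its roots are the $j$-th powers of those of $P$, so it is modular. Moreover $P_j(T^j)\in P(T)\mathbf Z[T]$.

If $P(p^a)=0$ in $\mathbf Z_\ell$ for all $\ell\in S$, put $\sigma=f^{Na}$. Then $P_s(\sigma)$ kills $A_S$ and $P_{2s}(\sigma)$ kills $H_S$. So $(P_sP_{2s})(\sigma)$ kills $G_S$.

Conversely, if $P(f^a)$ kills $G_S$, then so does $P_N(f^{Na})$. If $H\ne0$, restricting to $H_S$ gives $P_N(p^{2sa})=0$ in $\mathbf Z_\ell$ for all $\ell\in S$. If $H=0$, we get $P_N(p^{sa})=0$ instead. In either case $(\mathbf G_m)_S$ lies in a modular group. ◇

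Thus, when $A$ is supersingular, every such $S$ obeys the bound of Theorem 1. The sets that occur include all finite sets, the non-Wieferich primes of $\Pi_M\setminus E$ in Theorem 2, and the infinite sets of Theorem 3. The remaining case $S=\{p\}$ is covered by Theorem 5.
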